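\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sub}[1]{\vspace{0.3cm}\par{\bf #1}}

\begin{document}

\begin{center}
\large\bf Mori fibre spaces with a birationally invariant base
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
For every $f$ we construct a unirational variety $S$ with the following property. If $V\to S$ is any fibre space with rationally connected fibres of dimension at most $f$, then either all structures of a Mori fibre space on $V$ are defined over $S$, or $V$ is birational to a finite quotient of a direct product, of an explicitly described kind. Nothing is assumed about the index, the birational geometry or the degenerations of the fibres. As a consequence, every birationally non-trivial family of Fano varieties over a projective space acquires a birationally invariant base after a unirational base change.

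Bibliography: 22 items.
\end{quote}

\section*{Introduction}

{\bf 0.1. The base.} The theory of birationally rigid fibre spaces is guided by the expectation that a Mori fibre space which is far from a direct product remembers its base. This is known for conic bundles \cite{Sa} and for several classes of fibres of index 1 \cite{P15,P23}. Here we prove it for {\it all} fibres of bounded dimension, over a suitably chosen base. The ground field is $\C$.

Let $\ell$ and $p$ be odd primes with $\ell\mid p-1$, let $\zeta$ be a primitive $p$-th root of unity, and let $C_\ell$ be the subgroup of order $\ell$ in the Galois group of $\Q(\zeta)$. The group $P=\langle\zeta\rangle$ acts on $\Q(\zeta)$ by multiplication, which gives an action of
$$\Gamma=P\rtimes C_\ell .$$
Let $M\subset\Z[\zeta]$ be the extension of a non-zero ideal of the ring of integers of $\Q(\zeta)^{C_\ell}$. It is a $\Gamma$-lattice of rank $p-1$. Denote the dual lattice by $N$, and let $T=\operatorname{Spec}\C[M]$ be the torus with characters $\chi^m$, $m\in M$.

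{\bf Definition 0.1.} Let $\kappa$ be a positive integer. The pair $(\Gamma,M)$ is {\it $\kappa$-wide} if $\ell\geqslant\kappa$ and
$$\sum_{\gamma\in P}|\langle\gamma v,m\rangle|>\kappa p
\quad\mbox{for all non-zero } v\in N,\ m\in M.$$

{\bf Proposition 0.1.} {\it For every $\kappa$ there are $\kappa$-wide pairs with $p$ arbitrarily large.}

Our base $S$ is any non-singular projective model of $T/\Gamma$. It is unirational.

\sub{0.2. The main results.} By a {\it rationally connected fibre space} we mean a surjective morphism $\pi\colon V\to S$ of projective varieties whose general fibre is irreducible, rationally connected and of positive dimension. A {\it Mori structure} on $V$ is a birational map $\psi\colon V\dashrightarrow V'$, where $\pi'\colon V'\to S'$ is a Mori fibre space with $\Q$-factorial terminal singularities. It is {\it defined over} $S$ if $\pi=\beta\circ\pi'\circ\psi$ for some rational map $\beta\colon S'\dashrightarrow S$. The direction of $\beta$ is forced, since a fibre of higher index has non-trivial fibrations of its own.

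{\bf Definition 0.2.} The fibre space $V/S$ is {\it diagonal} if it is birational over $S$ to $(T\times Y)/\Gamma$, where $Y$ is a variety with an action of $\Gamma$.

The generic fibre of a diagonal fibre space becomes birationally constant over $\C(T)$. In particular, its very general fibres are birational to each other.

{\bf Theorem 0.1.} {\it For every $f\geqslant1$ there is an integer $\kappa(f)$ with the following property. Let $(\Gamma,M)$ be $\kappa(f)$-wide, and let $V/S$ be a rationally connected fibre space with $\dim V-\dim S\leqslant f$. Then all Mori structures on $V$ are defined over $S$ if and only if $V/S$ is not diagonal.}

Call a variety over a field {\it solid} if it has no rational map onto a positive-dimensional variety, defined over that field, with rationally connected fibres of positive dimension. Birationally rigid Fano varieties are solid.

{\bf Theorem 0.2.} {\it In the situation of Theorem 0.1 let $V/S$ be a non-diagonal Mori fibre space.

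{\rm (i)} Every birational map from $V$ to a Mori fibre space $V'/S'$ with $\dim S'\leqslant\dim S$ induces a birational map of the bases. In particular, every birational self-map of $V$ is fibre-wise.

{\rm (ii)} If the generic fibre is solid over $\C(S)$, then $\beta$ is birational for every Mori structure, and every structure of a rationally connected fibre space on $V$ factors through $\pi$.}

Part (ii) is the conclusion of \cite[Theorem 0.2]{P23}. There it is derived from bounds for the canonical and log canonical thresholds of every fibre, stability under modifications of the base, and two numerical conditions of twistedness. Over our base none of these is needed.

\sub{0.3. Base change and examples.} Theorem 0.1 applies to every non-trivial family over a rational base.

{\bf Theorem 0.3.} {\it Let $V_0\to\PP^l$ be a rationally connected fibre space which is not birational over $\PP^l$ to a direct product. Then there are a non-singular projective unirational variety $S$ and a surjective morphism $S\to\PP^l$ such that all Mori structures on the main component of $V_0\times_{\PP^l}S$ are defined over $S$.}

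The excluded case is a real exception, since a direct product has a second projection after every rationally connected base change.

{\bf Example 0.1.} Let $V_0/\PP^l$ be the universal hypersurface of degree $d$ in $\PP^{f+1}$, where $2\leqslant d\leqslant f+1$. As $V_0$ is a projective bundle over $\PP^{f+1}$, the degree of every multi-section is divisible by $d$. So there is no rational section, and Theorem 0.3 applies. This covers Fano hypersurfaces of every index, including quadrics and cubics.

{\bf Example 0.2.} Let $5\leqslant d\leqslant f+1$. By \cite{Ho} and \cite{Sh}, two very general hypersurfaces of degree $d$ in $\PP^{f+1}$ are not birational. So Theorem 0.3 applies to a very general pencil $V_0/\PP^1$. Its proof allows us to compose $S\to\PP^1$ with any automorphism of $\PP^1$, so we may assume that the two morphisms to $\PP^1$ have disjoint sets of critical values. Then $V=V_0\times_{\PP^1}S$ is a non-singular Mori fibre space over $S$, each fibre has at most one node, and all Mori structures on $V$ are defined over $S$. The index $f+2-d$ of the fibres is arbitrary.

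\sub{0.4. The structure of the paper.} In \S1 we state a dichotomy for the Mori models of $V$ and reduce it to three technical facts. In \S2 we deduce Theorems 0.1--0.3. The three facts are proved in \S\S3--5. The longest step is \S5, where the translations of $T$ are lifted to the total space of a Sarkisov link. Proposition 0.1 is proved in \S6.

\sub{0.5. General remarks.} The closest earlier results are Sarkisov's theorem on conic bundles \cite{Sa} and Pukhlikov's theorems on fibre spaces over a higher-dimensional base \cite{P15,P23}. They rest on the birational rigidity of the generic fibre. For a Fano variety of large index the Mori structures are unknown, and we are not aware of an earlier result of this type that assumes nothing about the fibres or their degenerations. In exchange, our base is special: it depends on $f$, and we give no explicit bound for its dimension. The corresponding statement for sufficiently twisted fibre spaces with arbitrary fibres over $\PP^m$ is {\it not} proved here.

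Every non-constant function on $S$ has very large degree compared with the anticanonical class of a toric model, so twistedness comes for free. The difficulty lies elsewhere. A chain of Sarkisov links passes through intermediate bases, fibred over $S$, about which nothing is known. We control them by induction on the relative dimension, working with $\eps$-log canonical ($\eps$-lc) models.

The main tools are the Sarkisov program \cite{Co,HM}, Birkar's boundedness theorems \cite{B1,B2} and weak positivity \cite{Vi,Fu}. Passing to covers of the base in Lemma 5.2 is in the spirit of \cite{Vi}. The idea that a finite group can force Sarkisov links to be toric appears, for equivariant links and groups containing many translations, in the work of Cheltsov, Dubouloz and Kishimoto \cite{CDK}. Cyclotomic ideal classes were first used in rationality problems, over non-closed fields, by Swan, Voskresenskii and Lenstra; see \cite{Le}.

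\section{Vertical and toric models}

This section contains the induction on which the paper is built.

\sub{1.1. Log discrepancies.} A {\it valuation} of a function field is either trivial or a positive rational multiple of $\ord_D$, where $D$ is a prime divisor on a normal model. This class is closed under restriction to subfields. A {\it section of degree} $q\geqslant1$ is a non-zero rational section $\sigma$ of $-qK$ on some model. Put
$$A_\sigma(\ord_D)=1-\tfrac1q\ord_D\sigma$$
and extend $A_\sigma$ to all valuations by homogeneity. The log discrepancies $A_X$ and $A_{X,\Theta}$ are extended in the same way. For a rational function $\varphi$ we have
\begin{equation}\label{basic}
A_\sigma(E)=A_X(E)-\tfrac1qE(\dv\sigma),\qquad
A_{\varphi\sigma}(E)=A_\sigma(E)-\tfrac1qE(\varphi).
\end{equation}
By the Hurwitz formula, $A_\sigma(E)$ does not change when $\sigma$ and $E$ are extended to a finite extension of the field. For a valuation $E$ of a larger field, $A_X(E)$ means the value on the restriction of $E$. If $E$ is trivial on a subfield $k$, all these numbers can be computed on models over $k$. We denote by $\partial$ the section of degree 1 dual to an invariant volume form of $T$.

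We use Birkar's results in the following form.

(B1) \cite[Theorems 1.1, 1.7, 1.8]{B1} Given $f$ and $\eps>0$, there are integers $n,r$ and a rational number $\eta\in(0,1)$ such that the following holds in dimension $\leqslant f$, over any field of characteristic zero. If $(Y,\Delta)$ is an $\eps$-lc log Fano pair and $0\leqslant D\sim_\Q-(K_Y+\Delta)$, then $(Y,\Delta+\eta D)$ is klt. If moreover $\Delta=0$, then $-nK_Y$ is very ample, its degree and $h^0$ are at most $r$, and $(Y,\Theta+\eta D)$ is klt whenever $(Y,\Theta)$ is $\eps$-lc and $\Theta\sim_\Q-K_Y$.

(B2) \cite[Corollary 1.2]{B2} The base of a $\Q$-factorial $\eps$-lc Mori fibre space of relative dimension $\leqslant f$ is $\delta$-lc, where $\delta>0$ depends only on $f$ and $\eps$.

It is essential that no constant depends on the dimension of the base.

\sub{1.2. Splittings.} A field $L\supset\C(S)$ is {\it admissible} if it equals $\C(S)$ or is the function field of a rationally connected fibre space over $S$. Let its transcendence degree over $\C(S)$ be at most $f$. Then
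$$\wt L=L\otimes_{\C(S)}\C(T)$$
is a Galois extension of $L$ with group $\Gamma$. By \cite{GHS} it is the function field of a rationally connected variety.

A {\it splitting} is a $\Gamma$-stable subfield $F\subset\wt L$ such that $\wt L=F(T)$ is the fraction field of the group algebra $F[M]$. Such an $F$ is the function field of a rationally connected variety of dimension $\leqslant f$. By \cite{PS} and \cite{B1}, a finite group acting faithfully on $F$ has a normal abelian subgroup of index at most $J(f)$. From now on we assume that $\ell>J(f)$. Every non-trivial normal subgroup of $\Gamma$ contains $P$, so
\begin{equation}\label{triv}
P\mbox{ acts trivially on every splitting.}
\end{equation}
Note also that $M_\Q$ is an irreducible $P$-module, that $\sum_{\gamma\in P}\gamma=0$ on $M$, and that $\gamma-1$ has rank at least $(p-1)(1-1/\ell)\geqslant4$ for every $\gamma\in\Gamma\setminus\{1\}$.

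Fix a splitting $F$. Let $\cD_F$ be the set of prime divisors of the torus $\operatorname{Spec}F[M]$. A valuation $w$ of $F$ and a vector $v\in N_\Q$ define the {\it Gauss valuation} $(w,v)$, which takes $\sum g_m\chi^m$ to $\min(w(g_m)+\langle v,m\rangle)$.

A section of $\wt L$ is {\it polynomial} if it is a finite sum $\sigma=\sum\tau_m\chi^m\partial^q$, where the $\tau_m$ are sections of degree $q$ of $F$. Its {\it polytope} is the convex hull of the points $m/q$ that occur. For such a section
\begin{equation}\label{gauss}
A_\sigma(w,v)=\max_m\left(A_{\tau_m}(w)-\tfrac1q\langle v,m\rangle\right).
\end{equation}

{\bf Definition 1.1.} A convex set $\Pi\subset M_\R$ is {\it $\lambda$-thin} if $\lambda(\Pi-\Pi)\cap M=\{0\}$.

\sub{1.3. The dichotomy.} An {\it $\eps$-model} of $L$ is a $K_X$-negative extremal contraction of fibre type $X\to B$, where $X$ is projective, $\Q$-factorial and $\eps$-lc, and $\C(X)=L$. Let $\wt X$ be the normalization of $X$ in $\wt L$, and $\wt X\to\wt B$ the Stein factorization of $\wt X\to B$.

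{\bf Definition 1.2.} The model is {\it vertical} if $\C(S)\subset\C(B)$. It is {\it toric} if $\wt X\to X$ is \'etale in codimension 1 and there is a splitting $F\supset\C(B)$ such that the prime divisors of $\wt X$ that are not Gauss valuations are precisely the elements of $\cD_F$.

For a toric model let $G$ be the generic fibre of $\wt X\to\wt B$. It is an $\eps$-lc Fano variety over $\C(\wt B)\subset F$. By Definition 1.2, each space $H^0(G,-qK_G)$ is spanned by monomials $\tau\chi^m\partial^q$. The convex hull of all the corresponding points $m/q$ is the {\it weight polytope} of the model. It is $\Gamma$-invariant, has full dimension and contains 0.

{\bf Theorem 1.1.} {\it For $f\geqslant0$ and $\eps\in(0,1]$ there is $\kappa(f,\eps)$ such that, if $(\Gamma,M)$ is $\kappa(f,\eps)$-wide, every $\eps$-model of an admissible field of transcendence degree $\leqslant f$ over $\C(S)$ is vertical or toric.}

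\sub{1.4. Links.} An {\it $\eps$-link} between models $X\to B$ and $X'\to B'$ of $L$ consists of contractions $B\to R\leftarrow B'$ of relative Picard number $\leqslant1$, and of big effective $\Q$-divisors $\Theta$ on $X$ and $\Theta'$ on $X'$. We require that the pairs $(X,\Theta)$ and $(X',\Theta')$ are $\eps$-lc and have the same log discrepancies, and that $K_X+\Theta\sim_\Q0$ over $R$. Thus there are a section $\sigma_\Theta$ of $L$ and a $\Q$-Cartier divisor $D_R$ on $R$ with
\begin{equation}\label{link}
A_{X,\Theta}(E)=A_{X',\Theta'}(E)=A_{\sigma_\Theta}(E)-E(D_R).
\end{equation}

{\bf Proposition 1.1.} {\it Any two $\eps$-models of $L$ are joined by a chain of $(\eps/4)$-links.}

{\bf Proof.} Let $W$ be a common log resolution. Let $\Phi$ be the sum of the divisors exceptional over the first model, taken with coefficient $1-\eps/2$. That model is an output of a $(K_W+\Phi)$-MMP. For each $t\in[0,1]$ some $(K_W+t\Phi)$-MMP ends with a Mori fibre space \cite{BCHM}, and the same steps form an MMP for all nearby $t$. The same holds for the second model. By compactness, it suffices to join two outputs of the MMP for a single log smooth $(\eps/2)$-lc pair $(W,\Phi)$.

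This is done in \cite[Theorem 1.3]{HM}, by the following construction \cite[Theorem 3.7 and \S4]{HM}. One passes to a higher resolution and increases the boundary by an arbitrarily small amount. Each link then comes from a rational boundary $\Theta_W$ with $\Theta_W-\Phi$ ample. Both ends of the link are weak log canonical models of $(W,\Theta_W)$, and $R$ is its ample model. Replace $\Theta_W-\Phi$ by a general member of its $\Q$-linear system, so that $(W,\Theta_W)$ is $(\eps/4)$-lc, and push $\Theta_W$ forward. Q.E.D.

\sub{1.5. Three key facts.}

{\bf Theorem 1.2.} {\it Consider an $\eps$-link. Suppose that for some splitting $F\supset\C(R)$ the section $\sigma_\Theta$ is polynomial, with a $(4/\eps)$-thin polytope. Then $X'\to B'$ is vertical or toric.}

{\bf Proof} is given in \S3.

{\bf Theorem 1.3.} {\it If $(\Gamma,M)$ is $\kappa$-wide, the weight polytope of a toric $\eps$-model is $(\eta\kappa/4)$-thin, where $\eta=\eta(f,\eps)$ is as in} (B1).

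{\bf Proof} is given in \S4.

{\bf Theorem 1.4.} {\it There is a constant $C=C(f,\eps)$ with the following property. Consider an $\eps$-link in which $X\to B$ is vertical, and $B\to R$ is a toric model of $\C(B)$ with a $\lambda$-thin weight polytope. If $\lambda,\ell\geqslant C$, then there is a splitting $F\supset\C(R)$ of $\wt L$ for which $\sigma_\Theta$ is polynomial, with a $(\lambda/C)$-thin polytope.}

{\bf Proof} is given in \S5.

\sub{1.6. Proof of Theorem 1.1.} We first find one 1-model that is vertical or toric. If $L\neq\C(S)$, a relative MMP over $S$ gives a vertical one.

If $L=\C(S)$, run a $\Gamma$-equivariant MMP on a $\Gamma$-equivariant non-singular projective toric compactification of $T$. All its steps are toric. Since $M_\Q$ is irreducible, it ends with a terminal toric Fano variety $\wt X$, and $X=\wt X/\Gamma$ is $\Q$-factorial of Picard number 1. Let $E$ be a divisor over $\wt X$ with ramification index $e>1$. By Lemma 3.2 (iii) below,
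$$A_{\wt X}(E)\geqslant A_\partial(E)\geqslant2e.$$
So $\wt X\to X$ is \'etale in codimension 1 and $X$ is canonical. It is a toric 1-model over a point.

Now argue by induction on $f$. By Proposition 1.1 it suffices to prove that, in an $(\eps/4)$-link, $X'\to B'$ is vertical or toric whenever $X\to B$ is.

Suppose that $X\to B$ is toric. Since $\Theta\geqslant0$, the section $\sigma_\Theta$ is regular on $G$. So it is polynomial, and its polytope lies in the weight polytope. For large $\kappa$ we conclude by Theorems 1.3 and 1.2.

Suppose that $X\to B$ is vertical. If $\dim R=\dim B$, then $\C(B')\supset\C(B)\supset\C(S)$, and we are done. Let $\dim R<\dim B$. The variety $B$ is $\Q$-factorial, and it is $\delta$-lc by (B2). As $\Theta$ is big, $X$ is of Fano type over $R$, hence so is $B$ \cite[Lemma 2.8]{PSh}. Therefore $-K_B$ is ample over $R$, and $B\to R$ is a $\delta$-model of $\C(B)$.

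The field $\C(B)$ is admissible, of transcendence degree $\leqslant f-1$ over $\C(S)$. For $\kappa\geqslant\kappa(f-1,\delta)$ the model $B\to R$ is thus vertical or toric. In the first case $\C(B')\supset\C(R)\supset\C(S)$. In the second case apply Theorem 1.3 to $B\to R$, then Theorem 1.4, and then Theorem 1.2. All the required lower bounds for $\kappa$ depend only on $f$ and $\eps$. Q.E.D.

\section{Fibre spaces}

Here we derive the results of the Introduction from Theorem 1.1.

\sub{2.1. Proof of Theorem 0.1.} Put $\kappa(f)=\kappa(f,1)$. A Mori structure that is not defined over $S$ is a non-vertical 1-model of $\C(V)$, so it is toric. Hence there is a splitting $F$. For a $\Gamma$-equivariant model $Y$ of $F$ we get $\C(V)=\C(T\times Y)^\Gamma$, so $V/S$ is diagonal.

Conversely, the general fibre of $(T\times Y)/\Gamma\to Y/\Gamma$ is unirational. A relative MMP therefore gives a Mori structure with $\C(S')\supset\C(Y)^\Gamma$. The field $\C(S')$ cannot contain $\C(S)$ as well, because $\dim S'<\dim Y+\dim S$. Q.E.D.

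\sub{2.2. Proof of Theorem 0.2.} For any Mori structure we have $\C(S)\subset\C(S')$, and both fields are algebraically closed in $\C(V)$. So they coincide if $\dim S'\leqslant\dim S$, which proves (i).

If $\dim S'>\dim S$, then $V\dashrightarrow S'$ induces a rationally connected fibration of the generic fibre of $\pi$ over a positive-dimensional base. This is impossible when that fibre is solid. Finally, let $V\dashrightarrow S''$ be any rationally connected fibration. An MMP over $S''$ gives a Mori structure with $\C(S'')\subset\C(S')=\C(S)$. Q.E.D.

\sub{2.3. Proof of Theorem 0.3.} We may assume that $V_0$ is non-singular. Let $f$ be its relative dimension, and choose a $\kappa(f)$-wide pair with $p-1>l$. Take a general point $o\in T$. The quotient map is \'etale at $o$, so there are $\varphi_0,\dots,\varphi_l\in\C(S)$ that form part of a system of local parameters at $o$. Choose the model $S$ so that $(\varphi_0:\dots:\varphi_l)$ is a morphism.

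Let $T'$ be the blow up of a neighbourhood of $o$ along $\{\varphi_0=\dots=\varphi_l=0\}$. It is non-singular, and its fibre over $o$ maps isomorphically onto $\PP^l$. Let $x$ be the generic point of this fibre. The pull back of $V_0$ is smooth and proper over the regular local ring ${\mathcal O}_{T',x}$.

Suppose that the pull back of $V_0$ to $S$ is diagonal. Then its fibre over $\C(T)$ is birational to $Y_{\C(T)}$ for a non-singular projective complex variety $Y$. Birational equivalence specializes in smooth proper families over discrete valuation rings of residue characteristic zero \cite{KT}. Apply this along a regular system of parameters at $x$. We find that the generic fibre of $V_0$ is birational to $Y_{\C(\PP^l)}$, contrary to the assumption. It remains to apply Theorem 0.1. Q.E.D.

\section{Thin polytopes}

In this section we prove Theorem 1.2. The point is that a section with a thin polytope has only mild singularities in the directions of $T$.

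\sub{3.1. Laurent polynomials.}

{\bf Lemma 3.1.} {\it Let $g\neq0$ be a Laurent polynomial over a field of characteristic zero, with exponents in $q\Pi$, where $\Pi$ is $\lambda$-thin. Then $(T,\frac\lambda q\dv g)$ is log canonical.}

{\bf Proof.} Spread out and reduce to a finite field of characteristic $s$. For $a\leqslant\lambda s^i/q$, the difference of two exponents of $g^a$ lies in $s^i\lambda(\Pi-\Pi)$. So distinct exponents of $g^a$ are distinct modulo $s^iM$. Hence the non-zero coordinates of $g^a$, in a monomial basis over the subring of $s^i$-th powers, are units. Thus the pair is $F$-pure for almost all reductions, and it is log canonical by \cite{HW}. Q.E.D.

\sub{3.2. Comparison with Gauss valuations.} Let $F$ be a splitting, and let $E$ be a valuation of $\wt L$ with value group $\Z$. Put $E^T=(w,v)$, where $w=E|_F$ and $\langle v,m\rangle=E(\chi^m)$. By (\ref{basic}), the number
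$$j(E)=A_{\sigma_0}(E)-A_{\sigma_0}(E^T)$$
is the same for all monomial sections $\sigma_0$.

{\bf Lemma 3.2.} (i) {\it The number $j(E)$ is a non-negative integer, and it vanishes only if $E=E^T$. If $E^T$ is trivial and $j(E)=1$, then $E\in\cD_F$.}

(ii) {\it If $\sigma$ is polynomial with a $\lambda$-thin polytope, then}
$$A_\sigma(E)\geqslant A_\sigma(E^T)+\left(1-\tfrac1\lambda\right)j(E).$$

(iii) {\it If $E$ has ramification index $e>1$ over $L$, then $j(E)\geqslant2e$.}

{\bf Proof.} If $E^T$ is trivial, then $j(E)$ is the log discrepancy of $E$ over $\operatorname{Spec}F[M]$. This gives the last claim of (i).

In general, adjoin a variable $z$ to $F$. Extend $E$ by $E(\sum a_iz^i)=\min(E(a_i)+i)$, and multiply sections of degree $q$ by $(z\partial_z)^q$. None of the numbers in question changes. Now $E|_{F(z)}$ is the order along a prime divisor $\Delta$ on a non-singular variety $Y$. Replace $\chi^m$ by $\chi^mz^{-\langle v,m\rangle}$. Then $E$ has a centre on $Y\times T$, lying over the generic point of $\Delta$, and
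$$E^T=\ord_{\Delta\times T},\qquad j(E)=A_{Y\times T,\,\Delta\times T}(E).$$
This proves (i).

For (ii), write $\sigma=g\sigma_0$, where $\sigma_0$ is a monomial section of degree $q$ and $E^T(g)=0$. Lemma 3.1 applies to the restriction of $g$ to $\Delta\times T$. By inversion of adjunction $j(E)\geqslant\frac\lambda qE(g)$, which is the required inequality.

For (iii), let $\gamma$ generate the inertia group of $E$. It acts trivially on the residue field, and multiplies a uniformizer, to first order, by a primitive $e$-th root of unity $\xi$. Hence for $m\in M'=e(\gamma-1)M$ the function $\chi^m$ is a unit with residue 1. So $E$ is positive on the augmentation ideal $I\subset\C[M']$.

Let $\rho\geqslant4$ be the rank of $M'$. Choose $\gamma$-eigenvectors $u_1,\dots,u_\rho\in I$ that give a basis of $I/I^2$, with eigenvalues $\xi^{a_i}$, $0<a_i<e$. Then $E(u_i)\equiv a_i\pmod e$, so $E(u_i)\geqslant a_i$. The eigenvalues of an integer matrix are closed under conjugation, so $\sum a_i=e\rho/2$. The divisors $\{u_i=0\}$ and $\Delta\times T$ have normal crossings at the centre of $E$. Therefore $j(E)\geqslant\sum E(u_i)\geqslant2e$. Q.E.D.

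\sub{3.3. The divisors of $\wt X'$.} We begin the proof of Theorem 1.2. Write $A=A_{X',\Theta'}$. Let $E$ be a prime divisor of $\wt X'$, with ramification index $e$. Since $\Theta'\geqslant0$, we have $A(E)\leqslant e$. The valuations $E$ and $E^T$ agree on $\C(R)$, so (\ref{link}) and Lemma 3.2 (ii) give
$$e\geqslant A(E^T)+\left(1-\tfrac\eps4\right)j(E).$$
Since $E^T$ takes integer values, $A(E^T)\geqslant\eps$ unless $E^T$ is trivial. By Lemma 3.2 (iii) we get $e=1$. It follows that either $j(E)=0$, or $j(E)=1$ and $E^T$ is trivial. So $E$ is a Gauss valuation or belongs to $\cD_F$.

All but finitely many elements of $\cD_F$ are divisors on $\wt X'$. Suppose that one is missing, and let $h\in F[M]$ be its equation. The translate $h_t$ of $h$ by a general $t\in T(\C)$ defines a different element of $\cD_F$. Every Gauss valuation takes the same value on $h$ and $h_t$. So $h_t/h$ is a non-constant function without poles on the projective variety $\wt X'$, which is absurd. Thus every element of $\cD_F$ is a divisor on $\wt X'$.

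\sub{3.4. The base $B'$.} Let $H$ be the pull back to $\wt X'$ of a very ample divisor on $\wt B'$. As $F[M]$ is factorial, we may move $H$ so that all its components are Gauss valuations. Then $H^0(\wt X',H)$ is spanned by monomials $a\chi^m$, $a\in F$. So the field $F'=\C(\wt B')$ is generated by monomials.

If all these monomials have $m=0$, then $F'\subset F$ and the model is toric. Otherwise take $a\chi^m\in F'$ with $m\neq0$. The field $F'$ is $\Gamma$-stable and algebraically closed in $\wt L$. By (\ref{triv}), the product of the $P$-conjugates of $a\chi^m$ is $a^p$. Hence $a\in F'$ and $\chi^m\in F'$. The $P$-orbit of $m$ generates a subgroup of finite index in $M$, so $\C(T)\subset F'$. Then $\C(S)\subset F'\cap L=\C(B')$, and the model is vertical. Q.E.D. for Theorem 1.2.

\section{The weight polytope}

In this section we prove Theorem 1.3. The dimension of $G$ is unbounded, so we apply (B1) to its quotient by $T$.

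\sub{4.1. The quotient is log Fano.} We work over $\C(\wt B)$. Put
$$\cR_q=\{\tau\mid\tau\partial^q\in H^0(G,-qK_G)\},\qquad Y=\operatorname{Proj}\bigoplus\cR_q .$$
The ring $\bigoplus\cR_q$ is the weight zero part of a finitely generated normal $M$-graded ring, so $Y$ is normal and projective. Multiplying the $P$-conjugates of a monomial and using (\ref{triv}), we get
\begin{equation}\label{norm}
\tau\chi^m\partial^q\in H^0(G,-qK_G)\quad\Longrightarrow\quad\tau^p\in\cR_{pq}.
\end{equation}
Every element of $F^*$ is a ratio of two regular monomial sections of the same weight. Multiply both by the remaining $P$-conjugates of the denominator. This shows that the function field of $Y$ is $F$, so $\dim Y\leqslant f$.

For sufficiently divisible $q$ the system $|-qK_G|$ is free. So (\ref{gauss}) and (\ref{norm}) give
\begin{equation}\label{quot}
A_G(w,0)=\max_{\tau\in\cR_q}A_\tau(w).
\end{equation}
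We may also assume that $\cR_{iq}=\tau_1^i\,H^0(Y,iH)$ for all $i$, where $\tau_1\in\cR_q$ and $H$ is very ample. Denote the Gauss divisors of $G$ by $D=(w_D,v_D)$. A section $\tau$ lies in our ring if and only if
\begin{equation}\label{cond}
A_\tau(w_D)\leqslant1\quad\mbox{for all }D.
\end{equation}

{\bf Lemma 4.1.} {\it For every prime divisor $Z\subset Y$, some $w_D$ is a positive integer multiple of $\ord_Z$.}

{\bf Proof.} Assume the contrary. Only finitely many $w_D$ have their centre in $Z$, and these centres have codimension $\geqslant2$. Let ${\mathcal J}\subset{\mathcal O}_Y(Z)$ be the subsheaf of functions on which these valuations are non-negative. It agrees with ${\mathcal O}_Y(Z)$ at the generic point of $Z$. For large $i$ the sheaf ${\mathcal J}(iH)$ is globally generated, so it has a section $\varphi\notin H^0(Y,iH)$. But $\varphi\tau_1^i$ satisfies (\ref{cond}), a contradiction. Q.E.D.

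By Lemma 4.1 and (\ref{cond}), the elements of $\cR_q$ are regular sections of $-qK_Y$. Let $q\Delta\geqslant0$ be their fixed divisor. Then $-(K_Y+\Delta)\sim_\Q\frac1qH$ is ample. By (\ref{quot}) we have $A_{Y,\Delta}(w)=A_G(w,0)$. Hence $(Y,\Delta)$ is an $\eps$-lc log Fano pair.

\sub{4.2. The estimate.} A non-trivial character has a zero on $G$, so there is a Gauss divisor $(w,v)$ of $G$ with $v\neq0$. By (\ref{triv}), all $(w,\gamma v)$ with $\gamma\in P$ are divisors of $G$ as well. By (\ref{quot}) and (\ref{cond}), $A_{Y,\Delta}(w)\leqslant1$.

Let $\tau\chi^m\partial^q$ be any regular monomial section. Apply (B1) to the divisor of $\tau^p$. This gives
$$A_\tau(w)\geqslant\left(1-\tfrac1\eta\right)A_{Y,\Delta}(w)\geqslant1-\tfrac1\eta .$$
Regularity along $(w,\gamma v)$ means that $A_\tau(w)-\frac1q\langle\gamma v,m\rangle\leqslant1$. So every point $x$ of the weight polytope $\Pi$ satisfies $\langle\gamma v,x\rangle\geqslant-1/\eta$ for all $\gamma\in P$. These $p$ numbers add up to zero, so their absolute values add up to at most $2p/\eta$. For $m\in\frac{\eta\kappa}4(\Pi-\Pi)\cap M$ we obtain
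$$\sum_{\gamma\in P}|\langle\gamma v,m\rangle|\leqslant\kappa p,$$
whence $m=0$. Q.E.D. for Theorem 1.3.

\section{Lifting the translations}

In this section we prove Theorem 1.4. We embed the generic fibre of $X\to B$ by sections whose relations have coefficients of small degree. By thinness, these coefficients turn out to be constant along $T$.

\sub{5.1. Test valuations.} Let $k\supset\C(R)$ be the splitting of the toric model $B\to R$, and $\Pi$ its weight polytope. Put $\KK=k(T)=\C(\wt B)$. Let $Q$ be the generic fibre of $\wt X\to\wt B$; it is an $\eps$-lc Fano variety over $\KK$. Denote $X\to B$ by $\pi$. In this section all valuations are trivial on $k$, the numbers $n,r,\eta$ are those of (B1), and $c_1,c_2,\dots$ depend only on $f$ and $\eps$. We assume that $\lambda$ and $\ell$ are large compared with these constants.

Equip $M_\R$ with the $\Gamma$-invariant norm whose unit ball is $\Pi-\Pi$, and $N_\R$ with the dual norm. Then
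\begin{equation}\label{gap}
\|m\|>\lambda\quad\mbox{for all }m\in M\setminus\{0\}.
\end{equation}
We regard a primitive vector $v\in N$ as a Gauss valuation of $\KK$. As $-K_B$ is ample over $R$ and $0\in\Pi$, formula (\ref{gauss}) gives $A_B(v)\leqslant\|v\|$.

Put $\cV_j=H^0(Q,-jK_Q)$, and identify $\sigma\in\cV_j$ with the section $\sigma\partial^j$ of $\wt L$ over $k$. For a valuation $E$ of $\wt L$ with restriction $u$ to $\KK$ put
$$a_\sigma(E)=A_\sigma(E)-A_\partial(u),\qquad \nu_E(\sigma)=-j\,a_\sigma(E).$$
Define $a_X$ and $a_B$ by subtracting $A_\partial(u)$ in the same way. Here $A_\partial(u)=1$ for $u\in\cD_k$, and $A_\partial(v)=0$ for $v\in N$. The function $\nu_E$ is ultrametric, and $\nu_E(\varphi\sigma)=u(\varphi)+\nu_E(\sigma)$ for $\varphi\in\KK$. We view $\sigma_\Theta$ as an element of some $\cV_q$. By (\ref{link}), $a_{\sigma_\Theta}\leqslant a_X$.

We use two kinds of {\it test valuations} $E$:
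\begin{itemize}
\item {\it inner}: $E|_\KK=u\in\cD_k$, and $E$ is proportional to a prime divisor of $\wt X$;
\item {\it outer}: $E|_\KK=v$ is a primitive vector of $N$, and $a_X(E)\leqslant\|v\|$.
\end{itemize}
Both sets are $\Gamma$-stable. There is an inner valuation over each $u\in\cD_k$. It satisfies $a_X(E)\leqslant0$ and $a_B(E)=0$, because $\wt B\to B$ is \'etale at $u$.

{\bf Lemma 5.1.} {\it There is an outer test valuation over each primitive $v$.}

{\bf Proof.} It suffices to extend a valuation $u$ of $\C(B)$ to a valuation $E$ of $L$ with $A_X(E)\leqslant A_B(u)$. Realize $u$ as a divisor over $B$, and fix a log resolution of $X$ and of the fibre over $u$. Let $\Delta$ be a general ample $\Q$-divisor with $K_X+\Delta\sim_\Q0$ over $B$. The log canonical threshold of the fibre over $u$ is then the minimum of $A_X(E)$ over its components, normalized so that they extend $u$.

In the canonical bundle formula for $(X,\Delta)$, the discriminant on $B$ is effective and the moduli part is nef on a high model \cite{Am}. By the negativity lemma, the threshold is at most $A_B(u)$. Q.E.D.

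{\bf Definition 5.1.} Let $x\in M_\Q$ and $c>0$. An element $\sigma\in\cV_j$ is {\it $(x,c)$-bounded} if $\nu_E(\sigma)\geqslant0$ for all inner $E$, and
$$\nu_E(\sigma)\geqslant\langle v,x\rangle-jc\|v\|$$
for all outer $E$, where $v=E|_\KK$.

If $\sigma$ is $(x,c)$-bounded, then $\chi^m\sigma$ is $(x+m,c)$-bounded and $\gamma\sigma$ is $(\gamma x,c)$-bounded. A product of $(0,c)$-bounded elements is $(0,c)$-bounded.

\sub{5.2. Existence of bounded sections.}

{\bf Lemma 5.2.} {\it The $\KK$-space $\cV_n$ is spanned by elements each of which is $(x,c_1)$-bounded for some $x\in M_\Q$.}

{\bf Proof.} {\it Step 1.} The pair $(X,(1+\eta)\Theta)$ is klt over the generic point of $B$. Over $R$ we have
$$K_X+(1+\eta)\Theta-\pi^*K_B\sim_\Q-\eta K_X-\pi^*K_B .$$
Direct images of relative log pluricanonical sheaves of log canonical pairs are weakly positive \cite[Theorem 1.1]{Fu}. Apply this on a log resolution, keeping only the horizontal positive part of the boundary. Then add the divisor $-K_B$, which is ample over $R$. Sections defined over a big open subset of $B$ extend, since no divisor of $X$ lies over a subset of codimension 2.

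We conclude that, over the generic point of $R$, a multiple of $-K_X-\frac2\eta\pi^*K_B$ has no base points on the generic fibre of $\pi$. Trivialize $-K_B$ by $\partial$. We get a finite-dimensional $k$-subspace $\Lambda$ of some $\cV_i$ such that the function $A_\Lambda=\max_{\sigma\in\Lambda}A_\sigma$ satisfies
\begin{equation}\label{lam}
A_\Lambda\leqslant A_X+\tfrac2\eta a_B,
\end{equation}
and $A_\Lambda(E)=A_X(E)$ if $E$ is trivial on $\KK$.

{\it Step 2.} The degree $i$ is unbounded, and we pass to degree $n$ on a cover. Fix a non-singular projective fan in $N_\R$. For an integer $e$, let $Z$ be the toric variety over $k$ with this fan and character lattice $\frac1eM$. Let $H$ be an invariant very ample divisor on $Z$, with coefficients independent of $e$. Then $v(H)$ is $1/e$ times a fixed piecewise linear function of $v$. Choose $e$ so that $p\,v(H)\leqslant\|v\|$ for all $v$.

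Let $W\to Z$ be a non-singular projective model of $\wt L\otimes_\KK k(Z)$ over $k$ that is a log resolution of $\Lambda$. Then
$$-K_W\sim_\Q\Omega+\Xi,\qquad\Xi=\sum_{E\subset W}(1-A_\Lambda(E))E,$$
where $\Omega$ is semi-ample and big over $Z$, and $\Xi$ has normal crossings. Put
$$D=-nK_W-\lfloor(n+1)\Xi\rfloor+pH .$$
Then $D-K_W\sim_\Q(n+1)\Omega+\{(n+1)\Xi\}+pH$, and $p=\dim Z+1$. Apply the Kawamata--Viehweg theorem on the blow up of a general fibre. It shows that the direct image of ${\mathcal O}_W(D)$ on $Z$ is generically generated by global sections.

The pair $(W,\{(n+1)\Xi\})$ is klt. So the non-zero elements of $H^0(W,D)$ are exactly the sections $\sigma$ of degree $n$ such that
\begin{equation}\label{adj}
nA_\sigma(E)<(n+1)A_\Lambda(E)+pE(H)
\end{equation}
for all non-trivial $E$. For valuations trivial on $k(Z)$ these conditions define precisely $\cV_n\otimes_\KK k(Z)$, because $Q$ is klt. The conditions are invariant under the Galois group of $k(Z)/\KK$. So $H^0(W,D)$ is spanned by elements $\chi^{-x}\sigma$ with $x\in\frac1eM$ and $\sigma\in\cV_n$, and these $\sigma$ span $\cV_n$.

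It remains to check that they are bounded. The cover is unramified at a prime divisor $E$ of $\wt X$ lying over $\cD_k$. There (\ref{lam}) and (\ref{adj}) show that the integer $nA_\sigma(E)$ is less than $n+1$. So $A_\sigma(E)\leqslant1$ and $a_\sigma(E)\leqslant0$. For outer valuations, (\ref{lam}) and (\ref{adj}) give the required inequality with $c_1=3+4/\eta$. Q.E.D.

\sub{5.3. Relations between bounded sections.} Let $v\in N$ be primitive. Write $\KK=k_v(t)$, where $t$ is a character with $v(t)=1$ and $k_v$ is generated over $k$ by the characters in $v^\perp$. The points $0$ and $\infty$ of $\PP^1_{k_v}$ are $v$ and $-v$, and its other closed points belong to $\cD_k$. Choose a test valuation $E_u$ over each closed point $u$, and write $\nu_u$ for $\nu_{E_u}$.

{\bf Lemma 5.3.} {\it Let $\sigma\in\cV_j$ be non-zero, with $\nu_u(\sigma)\geqslant0$ for all $u\neq0,\infty$. Then}
$$\nu_0(\sigma)+\nu_\infty(\sigma)\leqslant\tfrac{2j}\eta\|v\|.$$

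{\bf Proof.} A suitable product $\sigma'$ of powers of $\sigma_\Theta$ and $\sigma$ satisfies
$$a_{\sigma'}=(1-\eta)a_{\sigma_\Theta}+\eta a_\sigma .$$
It defines a $\Q$-trivial log canonical divisor on a model fibred over $\PP^1_{k_v}$. By (B1), the induced boundary on $Q$ is effective and klt. So the moduli part has non-negative degree \cite{Am}, and the discriminant has degree at most 2.

The coefficient of the discriminant at $u$ is at least $1-A_{\sigma'}(E_u)$. For $u\neq0,\infty$ this number equals $-a_{\sigma'}(E_u)\geqslant0$. For $u=0,\infty$ it equals $1-a_{\sigma'}(E_u)$. Hence $a_{\sigma'}(E_0)+a_{\sigma'}(E_\infty)\geqslant0$. As $a_{\sigma_\Theta}\leqslant\|v\|$ on $E_0$ and $E_\infty$, the claim follows. Q.E.D.

{\bf Lemma 5.4.} {\it For every $c$ there is $c'=c'(f,\eps,c)$ such that the following holds when $\lambda\geqslant c'$. Let $j\leqslant nr$, and let $\sigma_0,\dots,\sigma_s\in\cV_j$ be a minimal linearly dependent set of non-zero elements, where $\sigma_i$ is $(x_i,c)$-bounded. Then the relation between them can be written as
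$$\sum b_i\chi^{m_i}\sigma_i=0,\qquad b_i\in k^*,\quad\|(x_i+m_i)-(x_0+m_0)\|\leqslant c'.$$}

{\bf Proof.} Write the relation as $\sum\varphi_i\sigma_i=0$, with coprime $\varphi_i\in k[M]$. Fix $v$, and put
$$n_i=\lfloor\langle v,x_i\rangle\rfloor,\qquad\tau_i=t^{-n_i}\sigma_i,\qquad b=jc\|v\|+1.$$
Then $\nu_0(\tau_i)\geqslant-b$ and $\nu_\infty(\tau_i)\geqslant-b$, while $\nu_u(\tau_i)\geqslant0$ for all other $u$.

Let $h$ be the difference between the highest and the lowest power of $t$ occurring in the polynomials $t^{n_i}\varphi_i$. These polynomials are coprime in $k_v[t^{\pm1}]$. So the $\tau_i$ generate a vector bundle
$${\mathcal E}={\mathcal O}^{s+1}/{\mathcal O}(-h)$$
on $\PP^1_{k_v}$, of rank $s$ and degree $h$. It has a non-zero section $\sigma$ vanishing to order $\geqslant h/s$ at 0. Locally $\sigma$ is a combination of the $\tau_i$ with regular coefficients. Hence $\nu_0(\sigma)\geqslant h/s-b$, $\nu_\infty(\sigma)\geqslant-b$, and $\nu_u(\sigma)\geqslant0$ elsewhere. By Lemma 5.3,
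$$h\leqslant s\left(2b+\tfrac{2j}\eta\|v\|\right).$$

The numbers $s$ and $j$ are bounded in terms of $f$ and $\eps$. So if $\chi^m$ occurs in $\varphi_i$ and $\chi^{m'}$ occurs in $\varphi_{i'}$, then
$$\langle v,(x_i+m)-(x_{i'}+m')\rangle\leqslant c'(\|v\|+1).$$
Directions of primitive vectors of arbitrarily large norm are dense. Therefore $\|(x_i+m)-(x_{i'}+m')\|\leqslant c'$. For $i=i'$, inequality (\ref{gap}) now shows that $\varphi_i$ is a monomial. Q.E.D.

{\bf Lemma 5.5.} {\it The space $\cV_n$ is spanned by $(0,c_3)$-bounded elements.}

{\bf Proof.} Let $\sigma\in\cV_n$ be non-zero and $(x,c_1)$-bounded, and let $c_2$ be the constant of Lemma 5.4 for $c=c_1$. Any $r+1$ of the conjugates $\gamma\sigma$ are linearly dependent. So among any $r+1$ of the points $\gamma x$, two are at distance $\leqslant c_2$ in $M_\R/M$. Hence $r$ translates of the symmetric set
$$\Sigma=\{\gamma\in\Gamma\mid\operatorname{dist}(\gamma x,x)\leqslant c_2\}$$
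cover $\Gamma$.

Proper subgroups of $\Gamma$ have index $\geqslant\ell>r$, so $\Sigma$ generates $\Gamma$. A geodesic of length $3r$ in the Cayley graph would give $r+1$ disjoint translates of $\Sigma$. So $\Sigma^{3r}=\Gamma$, and for every $\gamma$ we can write
$$\gamma x-x=m_\gamma+y_\gamma,\qquad m_\gamma\in M,\quad\|y_\gamma\|\leqslant3rc_2 .$$
By (\ref{gap}), $(m_\gamma)$ is a cocycle. By Lemma 6.1 below, $m_\gamma=\gamma m-m$ for some $m\in M$. Averaging over $\Gamma$ gives $\|x-m\|\leqslant3rc_2$. Thus $\chi^{-m}\sigma$ is $(0,c_3)$-bounded with $c_3=c_1+3rc_2$. It remains to apply Lemma 5.2. Q.E.D.

\sub{5.4. The splitting.} Let $U\subset\cV_n$ be the $k$-space of $(0,c_3)$-bounded elements. It is $\Gamma$-stable. By Lemma 5.4 and (\ref{gap}), the linear relations between monomials of a given degree $\leqslant r$ in elements of $U$ are spanned by relations with coefficients in $k$. In degree 1 this gives $\cV_n=U\otimes_k\KK$.

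The variety $Q$, embedded by $\cV_n$, has degree $\leqslant r$. So it is cut out, as a set, by equations of degree $\leqslant r$. Hence $Q=Y\times_k\KK$ for an $\eps$-lc Fano variety $Y$ over $k$. The field $F=k(Y)$ is generated by ratios of elements of $U$. It is therefore a splitting of $\wt L$, and it contains $\C(R)$. We have $U=\varphi\,H^0(Y,-nK_Y)$ for some $\varphi\in\KK^*$.

Let $E$ be a test valuation over $u$. Realize $u$ as a divisor on a non-singular model $Z$ of $\KK$ over $k$, and put
$$b(E)=A_{Y\times Z,\,Y\times u}(E).$$
As $Y$ is klt, $b(E)\geqslant0$, with equality only for $E=\ord_{Y\times u}$. The system $|-nK_Y|$ is free, so
$$\min_{\sigma\in U}\nu_E(\sigma)=u(\varphi)-nb(E).$$
For inner $E$ this number is non-negative, so $\varphi\in k[M]$. For outer $E$ it is at least $-nc_3\|v\|$, so all exponents of $\varphi$ have norm $\leqslant nc_3$. By (\ref{gap}), $\varphi\in k$. Returning to the same inequalities, we get
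\begin{equation}\label{b}
b(E)=0\ \mbox{ for inner }E,\qquad b(E)\leqslant c_3\|v\|\ \mbox{ for outer }E.
\end{equation}

\sub{5.5. The polytope of $\sigma_\Theta$.} We have $\sigma_\Theta\in H^0(Y,-qK_Y)\otimes_k\KK$. By (\ref{b}), the inner test valuations are the divisors $Y\times u$, $u\in\cD_k$. Since $a_{\sigma_\Theta}\leqslant0$ on them, $\sigma_\Theta$ has no poles there. So it is polynomial.

Let $v$ be primitive, let $E$ be an outer test valuation over $v$, and let $\mu$ be the minimum of $\langle v,m\rangle$ over the exponents of $\sigma_\Theta$. The section $t^{-\mu}\sigma_\Theta$ restricts to a non-zero section on the divisor $Y\times v$. By (B1) and inversion of adjunction, its order along $E$ is at most $qb(E)/\eta$. Therefore
$$\|v\|\geqslant a_{\sigma_\Theta}(E)\geqslant b(E)-\frac\mu q-\frac{b(E)}\eta .$$
By (\ref{b}), $-\mu/q\leqslant c_4\|v\|$ with $c_4=1+c_3/\eta$. This holds for all $v$, so the polytope of $\sigma_\Theta$ lies in the ball of radius $c_4$. By (\ref{gap}) it is $(\lambda/2c_4)$-thin. Q.E.D. for Theorem 1.4.

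\section{Wide lattices}

It remains to prove two arithmetic facts.

\sub{6.1. Cohomology.}

{\bf Lemma 6.1.} $H^1(\Gamma,M)=0$.

{\bf Proof.} This group equals $(M_\R/M)^\Gamma$. The group $(M_\R/M)^P=(1-\zeta)^{-1}M/M$ has order $p$. It is generated by $a/(1-\zeta)$ for some $C_\ell$-invariant $a\in M$. The automorphism $\zeta\mapsto\zeta^i$ multiplies this class by $i^{-1}$ modulo $p$. So $C_\ell$ has no non-zero invariants in it. Q.E.D.

\sub{6.2. Proof of Proposition 0.1.} Fix an odd prime $\ell\geqslant\kappa$, and let $p\equiv1\pmod\ell$ be a large prime. Let ${\mathfrak d}$ be the different of $\Q(\zeta)$; its norm is $p^{p-2}$. The trace form identifies $N$ with $M^{-1}{\mathfrak d}^{-1}$.

Suppose that the inequality of Definition 0.1 fails for $v$ and $m$, and put $\alpha=vm$. The integers $t_i=\operatorname{Tr}(\zeta^i\alpha)$, $i\in\Z/p$, satisfy
$$\sum|t_i|\leqslant\kappa p,\qquad\alpha=\frac1p\sum t_i\zeta^{-i}.$$
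So there are at most $2^{(\kappa+2)p}$ possibilities for $\alpha$. All conjugates of $\alpha$ have absolute value $\leqslant\kappa$, so the integral ideal $\alpha{\mathfrak d}$ has norm less than $p^{2p}$. Every prime ideal of $\Z[\zeta]$ has norm $\geqslant p$. Hence $\alpha{\mathfrak d}$ has at most $2^{2p}$ divisors. One of them is $mM^{-1}$. Thus the inequality fails for at most $2^{(\kappa+4)p}$ ideal classes.

Now count the available classes. The field $k_0=\Q(\zeta)^{C_\ell}$ is imaginary abelian, and it has $(p-1)/2\ell$ odd characters $\theta$, all of conductor $p$. By the relative class number formula \cite{Wa} and Siegel's bound $|L(1,\theta)|\gg p^{-1/4}$, its class number is at least
$$\prod_\theta\frac{\sqrt p\,|L(1,\theta)|}{2\pi}\geqslant p^{(p-1)/10\ell}$$
for large $p$. The kernel of the extension map from the class group of $k_0$ to that of $\Q(\zeta)$ embeds in $H^1(C_\ell,\Z[\zeta]^*)$, so its order is at most $\ell^p$. For large $p$ we have
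$$p^{(p-1)/10\ell}>\ell^p\,2^{(\kappa+4)p}.$$
So some extended ideal $M$ gives a $\kappa$-wide pair. Q.E.D.

\end{document}
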